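\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\title[The number of perturbation directions]
{Logarithmic $A$-hypergeometric series and the number of perturbation directions}
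\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saito constructed logarithmic solutions of a regular $A$-hypergeometric
system by perturbing an exponent inside the kernel of the $d\times n$
matrix $A$. This method can miss solutions, and its known complete version
also perturbs in the $d$ remaining directions.

We prove that $d+1-\depth\C[\N A]$ additional directions suffice, hence one
in the Cohen--Macaulay case. If the columns are distinct, then $d-2$ generic
directions suffice, and this bound is optimal up to $\log_2d+O(1)$.
We also characterize the triangulations for which the kernel alone suffices
at every parameter without a rank jump. They include all regular
triangulations of a matrix in general position.
\end{abstract}

\maketitle

\section{Introduction}

In Frobenius's method, one perturbs the exponent of a series and
differentiates with respect to the perturbation. For an ordinary
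differential equation there is only one direction in which to perturb.
For a system in several variables one has to choose the directions, and the
solutions obtained depend on the choice.

Let $A=(a_1,\ldots,a_n)=(a_{ij})$ be a $d\times n$ integer matrix of rank
$d\geq2$. We assume that $A$ is homogeneous, that is, $(1,\ldots,1)$ lies in
its row space. Put $L=\{u\in\Z^n\mid Au=0\}$ and $L_\C=\C\otimes L$.
The $A$-hypergeometric system $M_A(\beta)$ with parameter $\beta\in\C^d$
is given by the operators
$$
\partial^{u_+}-\partial^{u_-}\quad(u\in L),\qquad
\sum_{j=1}^na_{ij}x_j\partial_j-\beta_i\quad(1\leq i\leq d),
$$
where $u_+$ and $u_-$ are the positive and negative parts of $u$.
It is regular holonomic, of rank at least the normalized volume $\vol(A)$.
We call $\beta$ \emph{rank-jumping} if the rank is larger. There is no such
$\beta$ when $\C[\N A]$ is Cohen--Macaulay. For these facts, see \cite{SST}.
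We fix a weight $w\in\R^n$ that is \emph{generic}, meaning that
$w\cdot u\neq0$ for all nonzero $u\in L$.

Saito, Sturmfels, and Takayama \cite[\S3.5]{SST} obtained $\vol(A)$
independent solutions by moving $\beta$ along a line. Saito
\cite[Theorems 5.4 and 6.2]{Sa} kept $\beta$ fixed, moved the exponent
inside $L_\C$, and showed that certain derivatives of the perturbed series
are solutions. Okuyama and Saito \cite{OS2,OS3} enlarged this set of
derivatives, and proved that one obtains all solutions if the exponent moves
in the whole of $\C^n$. They asked whether $L_\C$ is enough.
Nakano \cite{N1,N2} showed that it is not, even when all exponents and all
ordered families of negative supports are used, and he presented the missing
part as a cokernel. Criteria at a given fake exponent, in terms of ideals
attached to that exponent, are found in \cite{OS2,OS3,N1}; see also
\cite{Na1,Na2}.

In this paper we move the exponent in a subspace $E$ with
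$L_\C\subseteq E\subseteq\C^n$, and call the resulting solutions
\emph{$E$-series}. The number of additional directions is
$r=\dim E/L_\C$. Thus $r=0$ in \cite{Sa}, where we speak of $L$-series,
and $r=d$ in the complete method of \cite{OS3}. We prove the following.

\begin{itemize}
\item
If $r\geq d+1-\depth\C[\N A]$ and $E$ satisfies an explicit transversality
condition, then the $E$-series span the solution space for all $\beta$ and
$w$. If $\beta$ is not rank-jumping, then the single additional direction
$(1,\ldots,1)$ is enough (Theorem \ref{thm:depth}).
\item
If the columns of $A$ are distinct, then $d-2$ generic directions are always
enough (Theorem \ref{thm:d-2}). For infinitely many $d$, there is such a
system for which $r\leq d-\log_2d-7$ generic directions are not enough
(Theorem \ref{thm:lower}).
\item
Suppose that $A$ is not a pyramid. The $L$-series span the solution space
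at every $\beta$ that is not rank-jumping if and only if the triangulation
defined by $w$ extends to a cycle in the complex of independent sets of
columns (Theorem \ref{thm:kernel}). This holds for every $w$ if $A$ is in
general position, and for no $w$ in the case of Appell's $F_1$.
\item
At rank-jumping parameters no bounded number of directions is enough, even
for $A$ in general position and for the best choice of $E$ and $w$
(Theorem \ref{thm:general}).
\end{itemize}
We do not close the logarithmic gap in the second item.

Section 2 recalls the perturbed series and the equations for logarithmic
coefficients. Section 3 rewrites these equations in terms of a
Stanley--Reisner ring. Such rings have been used for hypergeometric series
by Stienstra \cite{St}, Borisov and Horja \cite{BoH}, and Nagamine
\cite{Na2}. Sections 4 and 5 treat perturbations with and without additional
directions, and Section 6 gives the lower bounds. The system of Appell's
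$F_1$ (Example \ref{ex:1}) serves as a running example.

\section{Perturbed series and logarithmic coefficients}

In this section, we define $E$-series and recognize them by their
coefficients.

Let $R=\C[t_1,\ldots,t_n]$ and $\C[[t]]$ act on $\C[y_1,\ldots,y_n]$ by
$t_j=\partial/\partial y_j$. Write $t^I=\prod_{j\in I}t_j$.
For a subspace $E\subseteq\C^n$, let $\Theta_E\subseteq R$ be the space of
linear forms vanishing on $E$. Let $\C[E]\subseteq\C[y]$ be the algebra
generated by the forms $b\cdot y$ $(b\in E)$. It consists of the polynomials
killed by $\Theta_E$. The linear functionals on $R/\Theta_ER$ that vanish in
large degrees are the maps $f\mapsto(fq)(0)$ with $q\in\C[E]$.
For $E=L_\C$ we write $\Theta_L$ and $\C[L]$. The space $\Theta_L$ is
spanned by the entries of $At$.

Fix a coset $\Lambda=v+L$ with $Av=\beta$, and put
$$
\nsupp(z)=\{j\mid z_j\in\Z_{<0}\},\qquad
\NS(\Lambda)=\{\nsupp(z)\mid z\in\Lambda\}.
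$$
We order $\Lambda$ by the weight $w\cdot(z-v)$. Let $\Sol(\Lambda)$ consist
of $0$ and the formal solutions $\sum_{z\in\Lambda}x^zp_z(\log x)$,
$p_z\in\C[y]$, whose support has a least element. The canonical series in
the direction of $w$ form a basis of $\bigoplus_\Lambda\Sol(\Lambda)$, and
their number is the rank of $M_A(\beta)$ \cite[\S2.5]{SST}.
We call this direct sum the \emph{solution space}.

For $z\in\C^n$, define a unit $\eta_z\in\C[[t]]$ by
$$
\prod_{j=1}^n\Gamma(1+z_j+t_j)^{-1}=t^{\nsupp(z)}\eta_z(t).
$$
Every series as above has a unique expression
$\sum_zx^z(\eta_zg_z)(\log x)$ with $g_z\in\C[y]$.

\begin{lemma}[cf.\ {\cite[\S4]{OS3}}]\label{lem:system}
This series is a formal solution if and only if $g_z=g_I$ depends only on
$I=\nsupp(z)$ and
\begin{equation}\label{eq:system}
g_I\in\C[L],\qquad t^{I'\setminus I}g_I=t^{I\setminus I'}g_{I'}
\qquad(I,I'\in\NS(\Lambda)).
\end{equation}
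\end{lemma}

\begin{proof}
We have $\partial_j(x^zp(\log x))=x^{z-e_j}((z_j+t_j)p)(\log x)$.
Hence the Euler equations say that $g_z\in\C[L]$. By the functional
equation of $\Gamma$, the operator $\partial^\alpha$ sends
$x^z(\eta_zg)(\log x)$ to
$$
x^{z-\alpha}\bigl(\eta_{z-\alpha}\,
t^{\nsupp(z-\alpha)\setminus\nsupp(z)}g\bigr)(\log x).
$$
Let $z,z'\in\Lambda$ have negative supports $I,I'$, and let $u=z-z'$.
Then $z-u_+=z'-u_-$ has negative support $I\cup I'$. So the toric equations
say that $t^{I'\setminus I}g_z=t^{I\setminus I'}g_{z'}$ for all $z,z'$.
\end{proof}

From now on we identify a solution with the family $g=(g_I)$, and put
$N(g)=\{I\mid g_I\neq0\}$. By \eqref{eq:system}, $N(g)$ is \emph{ordered}:
it contains every member of $\NS(\Lambda)$ that is a subset of one of its
members.

Recall that $v\in\Lambda$ is a \emph{fake exponent} if
$\partial^{u_+}x^v=0$ for all $u\in L$ with $w\cdot u>0$. As in
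\cite[Definition 3.1]{OS3}, take $N\subseteq\NS(\Lambda)$ such that
$\nsupp(v)\in N$, and $w\cdot u\geq0$ whenever $\nsupp(v+u)\in N$.
Put $K_N=\bigcap_{I\in N}I$ and
$$
\widetilde F_N(x,t)=t^{\nsupp(v)\setminus K_N}
\sum_{\nsupp(v+u)\in N}\frac{[v+t]_{u_-}}{[v+t+u]_{u_+}}\,x^{v+t+u},
$$
where $[z]_\alpha=\prod_jz_j(z_j-1)\cdots(z_j-\alpha_j+1)$.
An \emph{$E$-series} is a solution of the form
\begin{equation}\label{eq:Eseries}
\bigl(q(\partial_t)\widetilde F_N(x,t)\bigr)_{|t=0}\qquad(q\in\C[E])
\end{equation}
for some such $v$ and $N$. Only the restriction of $\widetilde F_N$ to
$t\in E$ is used here. The solutions in \cite[Theorems 5.4 and 6.2]{Sa} are
$L$-series.

\begin{lemma}\label{lem:test}
Let $0\neq g\in\Sol(\Lambda)$ and $K=K_{N(g)}$. Then $g$ is an $E$-series
if and only if there is $q\in\C[E]$ with $g_I=t^{I\setminus K}q$ for all
$I\in N(g)$. In that case one can take for $v$ the least exponent of $g$,
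and for $N$ the ordered family $N(g)$.
\end{lemma}

\begin{proof}
The fraction in $\widetilde F_N$ equals
$\prod_j\Gamma(1+v_j+t_j)/\Gamma(1+v_j+u_j+t_j)$. Hence
$$
\widetilde F_N=\eta_v^{-1}\sum_{\nsupp(z)\in N}
t^{\nsupp(z)\setminus K_N}\eta_z\,x^{z+t}.
$$
Moreover $(q(\partial_t)f(t)x^t)_{|t=0}=(fq)(\log x)$. So the series
\eqref{eq:Eseries} has $g_I=t^{I\setminus K_N}\eta_v^{-1}q$ for $I\in N$,
and $g_I=0$ otherwise. Since $K_N\subseteq K$, the condition is necessary.

For the converse, note that $\eta_v$ acts bijectively on $\C[E]$. It remains
to see that the least exponent $v$ is a fake exponent. If
$\partial^{u_+}x^v\neq0$, then $\nsupp(v-u)\subseteq\nsupp(v)$. Thus $v-u$
lies in the support of $g$, and $w\cdot u\leq0$.
\end{proof}

In particular, $g$ is an $E$-series if $g_I=t^Iq$ on $N(g)$ for some
$q\in\C[E]$.

\section{Negative supports and triangulations}

In this section, we describe $\Sol(\Lambda)$ by an ideal in a
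Stanley--Reisner ring. We identify a set of indices with the corresponding
set of columns.

Let $C=\R_{\geq0}A$, and let $\rho(F)$ be the smallest face of $C$
containing a set $F$ of columns. Let $\Delta$ be the regular triangulation
of $C$ defined by $w$. By Farkas' lemma,
\begin{equation}\label{eq:Farkas}
F\notin\Delta\iff
\text{some $u\in L$ has $w\cdot u<0$ and $u_j\geq0$ for all $j\notin F$.}
\end{equation}
A face $F\in\Delta$ is \emph{interior} if $\rho(F)=C$. For a simplicial
complex $X$, let $\C[X]$ be its Stanley--Reisner ring, regarded as a
quotient of $R$, and let $\st_XG=\{F\mid F\cup G\in X\}$. If $G\notin X$,
then this complex is void and its ring is $0$.

For $\Lambda=v+L$, put
\begin{gather*}
\sigma_0=\{j\mid v_j\notin\Z\},\qquad\Delta_\Lambda=\st_\Delta\sigma_0,\\
J_\Lambda=\langle t^I\mid I\in\NS(\Lambda)\rangle\subseteq R,\qquad
M_\Lambda=J_\Lambda\,\C[\Delta_\Lambda].
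\end{gather*}
The next statement is a form of Okuyama's coefficient module \cite{Ok}.

\begin{proposition}\label{prop:dual}
The formula $\lambda(ft^I)=(fg_I)(0)$ identifies $\Sol(\Lambda)$ with the
dual of the finite-dimensional space $M_\Lambda/\Theta_LM_\Lambda$.
\end{proposition}

\begin{proof}
The space is finite-dimensional because the faces of $\Delta$ are linearly
independent. The syzygies of the monomials $t^I$ are generated by the
pairwise ones. Hence the families \eqref{eq:system} correspond to the
functionals $\lambda$ on $J_\Lambda/\Theta_LJ_\Lambda$ that vanish in large
degrees. We must show that $g\in\Sol(\Lambda)$ if and only if $\lambda$
kills all monomials of $J_\Lambda$ whose support is not in $\Delta_\Lambda$.

Let $g\in\Sol(\Lambda)$, and take such a monomial, with support $F$. Choose
$z\in\Lambda$ with $\nsupp(z)\subseteq F$, and choose $u$ for
$F\cup\sigma_0$ by \eqref{eq:Farkas}. Then $I=\nsupp(z+ku)$ lies in $F$ for
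all $k\in\N$, and $g_I=0$ for large $k$. So $\lambda$ kills the monomial.

Conversely, suppose that $g_I=0$ for all $I\notin\Delta_\Lambda$. For each
$z$ in the support there is a maximal $\sigma\in\Delta$ with $z_j\in\N$ for
all $j\notin\sigma$. These coordinates determine $z$, and the weight is an
affine function of them with positive coefficients. So the support has
finitely many points below any given weight.
\end{proof}

Thus $\Sol(\Lambda)$ is graded. A solution has \emph{degree} $k$ if each
$g_I$ is homogeneous of degree $k-|I|$. By Lemma \ref{lem:test}, the
homogeneous components of an $E$-series are $E$-series.

Let $\gamma=\sum_{j\notin\sigma_0}v_ja_j\in\Z A$. For a face $\tau$ of $C$,
let $\Z\tau$ be the group generated by the columns in $\tau$. Put
$$
\nabla=\{\tau\mid\gamma\in\N A+\Z\tau\},\qquad
\Omega=\{F\in\Delta\mid\rho(F)\notin\nabla\},\qquad
\Omega_\Lambda=\st_\Omega\sigma_0.
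$$
The set $\nabla$ contains $C$ and is closed under passing to larger faces.

\begin{lemma}\label{lem:faces}
We have $t^F\in J_\Lambda$ if and only if $\rho(F\cup\sigma_0)\in\nabla$.
Hence there is an exact sequence
\begin{equation}\label{eq:exact}
0\to M_\Lambda\to\C[\Delta_\Lambda]\to\C[\Omega_\Lambda]\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=F\cup\sigma_0$. Then $t^F\in J_\Lambda$ means that some $z\in\Lambda$
has $z_j\in\N$ for all $j\notin G$, that is, $\gamma\in\N A+\Z G$.
A multiple of $\sum_{i\in G}a_i$ is a combination of all the columns in
$\rho(G)$ with positive integer coefficients. Therefore
$\N A+\Z G=\N A+\Z\rho(G)$.
\end{proof}

Let $T\subseteq R$ be the polynomial ring generated by $\Theta_L$.

\begin{lemma}\label{lem:free}
The parameter $\beta$ is not rank-jumping if and only if every $M_\Lambda$
is a free $T$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:faces}, $\dim\C[\Omega_\Lambda]<d$. So the rank of
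$M_\Lambda$ over $T$ is the number of maximal $\sigma\in\Delta$ containing
$\sigma_0$. For a given $\sigma$, the number of cosets $\Lambda$ with
$\sigma_0\subseteq\sigma$ is $[\Z A:\Z\sigma]$. Hence the ranks add up to
$\vol(A)$. On the other hand, $\dim\Sol(\Lambda)$ is the minimal number of
generators of $M_\Lambda$ over $T$, by Proposition \ref{prop:dual}.
\end{proof}

\begin{example}\label{ex:1}
Let the columns of $A$ be the vertices of a triangular prism, indexed by
$ik$ with $i\in\{1,2\}$ and $k\in\{1,2,3\}$. Then $L$ consists of the
$2\times3$ integer matrices with zero row and column sums. This is the
system of Appell's $F_1$. The ring $\C[\N A]$ is normal, and the rank is $3$.
For every $w$, after a permutation of the second index, the maximal
simplices of $\Delta$ are
$$
\{11,12,13,23\},\quad\{11,12,22,23\},\quad\{11,21,22,23\}.
$$
Let $v=(-1,\ldots,-1)$ and $\beta=Av$. Then $\nabla=\{C\}$, and $M_\Lambda$
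is generated by the monomials of the minimal interior faces
$I=\{11,12,23\}$ and $I'=\{11,22,23\}$. There are two logarithm-free
solutions of degree $3$, and one solution of degree $4$, given by
$$
g_I=y_{13}+y_{22}-y_{12}-y_{23},\qquad
g_{I'}=y_{12}+y_{21}-y_{11}-y_{22}.
$$
\end{example}

\section{Perturbation with additional directions}

In this section, we bound the number of additional directions by the depth
of $\C[\N A]$. Let $E\supseteq L_\C$, and let $c=n-\dim E=d-r$.
We call $E$ \emph{transversal} if, for every face $\rho$ of $C$, the map
$\C\rho\to\C^d/AE$ is injective or surjective. A generic $E$ is transversal.
So is $L_\C+\C(1,\ldots,1)$, since $\sum_ja_j$ lies in the interior of $C$.

The sequence \eqref{eq:exact} gives an exact sequence
\begin{equation}\label{eq:Koszul}
H_1(\Theta_E;\C[\Omega_\Lambda])\to M_\Lambda/\Theta_EM_\Lambda
\xrightarrow{\ \iota\ }\C[\Delta_\Lambda]/\Theta_E\C[\Delta_\Lambda],
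\end{equation}
where $H_1$ is Koszul homology with respect to a basis of $\Theta_E$.
If $\iota$ is injective in degree $k$, then the functional of a solution $g$
of degree $k$ extends to $R/\Theta_ER$. Hence $g_I=t^Iq$ for some
$q\in\C[E]$ and all $I\in\NS(\Lambda)$. For $E=L_\C$, the role of such
Koszul homology was pointed out by Nakano \cite[\S3]{N1}.

We use two standard formulas. First, by Hochster's formula
\cite[Theorem 5.3.8]{BH}, the local cohomology of $\C[X]$ vanishes in
positive degrees, and $\depth\C[X]\geq s$ if and only if
$\widetilde H^{i-|F|-1}(\lk_XF;\C)=0$ for all $F\in X$ and $i<s$.
Second, by the Ishida complex \cite[Theorem 13.24]{MS}, the degree $\gamma'$
part of $H^i_\fm(\C[\N A])$ is the $i$-th cohomology of the cellular cochain
complex on the faces $\tau$ with $\gamma'\in\N A+\Z\tau$, graded by
$\dim\tau$.

\begin{lemma}\label{lem:depth}
Let $e=\depth\C[\N A]$. For every $G\in\Omega$,
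$$
\depth\C[\st_\Omega G]\geq\max\{e-1,\ \dim\rho(G)\}.
$$
\end{lemma}

\begin{proof}
The link of $F$ in $\st_\Omega G$ is a cone unless $F\supseteq G$, and in
that case it equals $\lk_\Omega F$. So let $F\in\Omega$ and $\rho=\rho(F)$.
It suffices to show that $\widetilde H^{i-|F|-1}(\lk_\Omega F)=0$ for
$i<\max\{e-1,\dim\rho\}$.

The complex $\Omega$ triangulates the union $Y$ of the faces not in
$\nabla$. Our group is $H^i(Y,Y\setminus\{\xi\})$ for a relative interior
point $\xi$ of the cone of $F$. The point $\xi$ is in the relative interior
of $\rho$. So the same group is computed by the cochain complex on the faces
$\tau\supseteq\rho$ with $\tau\notin\nabla$. In particular it vanishes for
$i<\dim\rho$.

Since $\rho\neq C$, the complex on all faces $\tau\supseteq\rho$ is exact.
Hence our group is the $(i+1)$-st cohomology of the complex on
$\nabla'=\{\tau\in\nabla\mid\tau\supseteq\rho\}$.
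Put $\gamma'=\gamma-k\sum_{a_j\in\rho}a_j$ with $k$ large. If
$\tau\not\supseteq\rho$, then a linear form supporting $\tau$ is negative on
$\gamma'$. Thus $\nabla'$ is exactly the set of faces with
$\gamma'\in\N A+\Z\tau$. Our group is therefore
$H^{i+1}_\fm(\C[\N A])_{\gamma'}$, which vanishes for $i<e-1$.
\end{proof}

\begin{theorem}\label{thm:depth}
Let $E\supseteq L_\C$ be transversal, and let $r=\dim E/L_\C$. Suppose that
one of the following holds.
\begin{enumerate}
\item[\rm(1)] $r\geq d+1-\depth\C[\N A]$.
\item[\rm(2)] $r=1$, and $\beta$ is not rank-jumping.
\end{enumerate}
Then, for every $\Lambda$ and every $g\in\Sol(\Lambda)$, there is
$q\in\C[E]$ with $g_I=t^Iq$ for all $I\in\NS(\Lambda)$. In particular, $g$
is an $E$-series.
\end{theorem}

\begin{proof}
We show that $\iota$ is injective. Put $B=\C[\Omega_\Lambda]$.

(1) Let $\fp\supseteq\Theta_E$ be a prime of $R$ with $B_\fp\neq0$. Put
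$F=\{j\mid t_j\notin\fp\}$, $G=F\cup\sigma_0\in\Omega$, and $\rho=\rho(G)$.
Then $B_\fp=\C[\st_\Omega G]_\fp$. The variety of $\fp$ lies in
$E\cap\C^F$, which $A$ maps injectively into $AE\cap\C\rho$. By
transversality, $\dim R/\fp\leq\max\{0,\dim\rho-c\}$. The
Auslander--Buchsbaum formula and Lemma \ref{lem:depth} now give
\begin{equation}\label{eq:local}
\depth B_\fp\geq\max\{e-1,\dim\rho\}-\max\{0,\dim\rho-c\}.
\end{equation}
As $c\leq e-1$, the right side is at least $c$. So the ideal generated by
$\Theta_E$ has grade at least $c=\dim\Theta_E$ on $B$, and
$H_1(\Theta_E;B)=0$.

(2) Here $c=d-1$, and $E\cap\C^F=0$ for all $F\in\Omega_\Lambda$ by
transversality. Hence $H_1(\Theta_E;B)$ is finite-dimensional, and so is the
kernel of $\iota$. By Lemma \ref{lem:free}, $M_\Lambda/\Theta_EM_\Lambda$ is
free over the polynomial ring $T/\Theta_ET$ in one variable. It has no
nonzero finite-dimensional submodule.
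\end{proof}

Since $g_I=t^Iq$ holds for all $I$, any family $N\supseteq N(g)$ allowed in
\eqref{eq:Eseries} may be used. Thus $E$ can replace $\C^n$ in the
realization theorem \cite[Theorem 5.5]{OS3}. Part (2) is a counterpart of
the one-parameter deformation in \cite[\S3.5]{SST}.

When the depth is $1$ or $2$, we obtain a better bound by allowing sums of
$E$-series.

\begin{theorem}\label{thm:d-2}
Let $r=d-2$, and suppose that any two columns of $A$ are linearly
independent modulo $AE$. (If the columns are distinct, this holds for
generic $E$.) Then the $E$-series span the solution space for all $\beta$
and $w$.
\end{theorem}

\begin{proof}
Here $c=2$, and $E$ is transversal. If $\emptyset\in\NS(\Lambda)$, then
$g_I=t^Ig_\emptyset$, and every solution is an $L$-series. So assume that
$\emptyset\notin\NS(\Lambda)$.

We first show that $H=H_1(\Theta_E;B)$ vanishes in degrees $\geq3$. If the
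prime $\fp$ in the preceding proof is not $\fm=\langle t_1,\ldots,t_n\rangle$,
then $AE\cap\C\rho\neq0$. Hence $\dim\rho>2$, and \eqref{eq:local} gives
$\depth B_\fp\geq2$. So $H$ has finite length. The claim is clear if $B$ is
$0$ or $\C$. Otherwise choose a basis $\theta,\theta'$ of $\Theta_E$ such
that all coefficients of $\theta$ are nonzero. Then $\theta$ is a
nonzerodivisor on $B$, and
$$
H\simeq(0:_{B/\theta B}\theta')(-1)\subseteq H^0_\fm(B/\theta B)(-1)
\subseteq H^1_\fm(B)(-2).
$$
Hochster's formula proves the claim. Thus the solutions of degree $\geq3$
are $E$-series.

Next suppose that all $g_I$ are constants, as happens in degrees $\leq1$.
By \eqref{eq:system}, $N(g)$ consists of minimal members of $\NS(\Lambda)$,
and the part of $g$ belonging to each of them is a solution. These parts are
$L$-series, with $q$ constant.

Finally let $g$ have degree $2$. Let $J'$ be the ideal generated by the
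$t_j$ with $\{j\}\in\NS(\Lambda)$. If at least two variables lie outside
$J'$, then $\theta,\theta'$ is a regular sequence on $R/J'$ by hypothesis.
Otherwise $H_1(\Theta_E;R/J')$ is concentrated in degree $1$. In both cases
$J'/\Theta_EJ'\to R/\Theta_ER$ is injective in degree $2$. So there is a
quadratic form $q\in\C[E]$ with $t_jq=g_{\{j\}}$ for all
$\{j\}\in\NS(\Lambda)$.

Put $g'_I=t^Iq$ for $I\in\Delta_\Lambda$, and $g'_I=0$ otherwise. All $g'_I$
lie in $\C[L]$. To verify \eqref{eq:system}, we need $t^{I\cup I'}q=0$ for
$I\in\Delta_\Lambda$ and $I'\notin\Delta_\Lambda$. If $|I|\geq2$, then
$|I\cup I'|\geq3$. If $|I|=1$, then
$t^{I\cup I'}q=t^{I'\setminus I}g_I=t^{I\setminus I'}g_{I'}=0$.
Hence $g'$ is an $E$-series, and all components of $g-g'$ are constants.
\end{proof}

For $d=2$ and distinct columns, Theorem \ref{thm:d-2} says that the
$L$-series always span the solution space.

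\begin{remark}
The bound in Theorem \ref{thm:depth} (1) is the best possible for that
statement, among matrices of rank $d$ and depth $\geq e$, for all
$1\leq e\leq d$. Put $k=d+1-e$.

If $k\geq2$, let $A'$ consist of all vectors in $\N^k$ of coordinate sum $4$
other than $\gamma=(2,2,0,\ldots,0)$. Choose $w$ so that every column is a
vertex of $\Delta$. We have $\gamma\notin\N A'$ and $\gamma+4e_i\in\N A'$
for all $i$. By Lemma \ref{lem:faces}, the minimal negative supports of the
integral coset for $\beta=\gamma$ are all the singletons. Arbitrary nonzero
constants $g_{\{j\}}$ define a solution, and this is an $E$-series only if
$(g_{\{j\}})_j\in E$. So $r=k$ is needed.

If $k=1$, take $A'=\left(\begin{smallmatrix}1&1&1\\0&1&2\end{smallmatrix}\right)$,
$\beta=(0,-1)$, and $w$ in the same way. Then $g_{\{2\}}$ and $g_{\{3\}}$
are arbitrary constants, and $r=1$ is needed. In both cases, the direct sum
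of $A'$ and an identity matrix gives an example of rank $d$ and depth
$\geq e$.

These solutions are sums of $L$-series. Lower bounds for the span of the
$E$-series are proved in Section 6.
\end{remark}

\begin{example}[Continuation of Example \ref{ex:1}]\label{ex:2}
Let $E=L_\C+\C(1,\ldots,1)$. For the solution of degree $4$ we have
$K=\{11,23\}$. The polynomial
$$
q=\frac12(g_I+g_{I'})\sum_{i,k}y_{ik}-\frac18(g_I-g_{I'})^2\in\C[E]
$$
satisfies $t_{12}q=g_I$ and $t_{22}q=g_{I'}$, as Lemma \ref{lem:test}
requires.
\end{example}

\section{Perturbation inside the kernel}

In this section, we decide when no additional direction is needed. We assume
that $A$ is not a pyramid, that is, no coordinate vanishes identically on
$L$. (Such a coordinate only contributes a factor $x_j^{v_j}$ to all
solutions.)

A \emph{basis} is a set $\sigma$ of $d$ linearly independent columns,
oriented so that its determinant is positive. A \emph{chain} is a formal
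sum $c=\sum_\sigma c_\sigma\sigma$ of bases with complex coefficients. For
an ordered independent set $F$ of $d-1$ columns, put
$h_F(\xi)=\det(\xi,A_F)$. The simplicial boundary of $c$ is given by
$$
(\partial c)_F=\sum_{j:\,h_F(a_j)\neq0}\sgn(h_F(a_j))\,c_{F\cup\{j\}}.
$$
Let $[\Delta]$ be the sum of the maximal simplices of $\Delta$. We say that
$c$ \emph{extends} $\Delta$ if no basis occurring in $c-[\Delta]$ contains an
interior face of $\Delta$.

For $\xi\in\C^d$, let $p_\sigma(\xi)\in\C^\sigma\subseteq\C^n$ be the vector
with $Ap_\sigma(\xi)=\xi$. For $f\in R$, put
$$
\int_cf=\sum_\sigma\frac{c_\sigma\,f(p_\sigma(\xi))}
{|\det A_\sigma|\prod_{j\in\sigma}p_\sigma(\xi)_j}.
$$
We identify $T$ with $\C[\xi]$ by $\xi=At$. Then $\int_c$ is $T$-linear and
lowers degrees by $d$. Sums of this kind, and the following cancellation of
poles, are well known from the volume formulas of Lawrence \cite{La} and
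Brion \cite{Br}.

\begin{lemma}\label{lem:poles}
If $f$ vanishes on $\C^F$ for every $F$ occurring in $\partial c$, then
$\int_cf\in T$.
\end{lemma}

\begin{proof}
The poles are simple and lie on the hyperplanes $h_F=0$. For
$\sigma=F\cup\{j\}$ we have $p_\sigma(\xi)_j=h_F(\xi)/h_F(a_j)$, so the term
of $\sigma$ is
$$
\frac{\sgn(h_F(a_j))\,c_\sigma}{h_F(\xi)}\cdot
\frac{f(p_\sigma(\xi))}{\prod_{i\in F}p_\sigma(\xi)_i}.
$$
On $h_F=0$, the vector $p_\sigma(\xi)$ lies in $\C^F$ and does not depend on
$j$. Hence the residues of the terms with $\sigma\supset F$ add up to a
multiple of $(\partial c)_F\,f|_{\C^F}=0$.
\end{proof}

Let $\omega\subseteq\C[\Delta]$ be the ideal spanned by the monomials whose
support is an interior face. By Lemma \ref{lem:poles},
$\int=\int_{[\Delta]}$ is a $T$-linear map $\omega\to T$. It sends $t^\sigma$
to $1/|\det A_\sigma|$ for maximal $\sigma\in\Delta$.

Since $\Delta$ is a ball, $\omega$ is the graded canonical module of
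$\C[\Delta]$ \cite[Theorem 5.7.2]{BH}. Thus
$\omega\simeq\Hom_T(\C[\Delta],T(-d))$ and
$\Hom_T(\omega,T(-d))\simeq\C[\Delta]$. The degree $0$ part of the latter is
one-dimensional, so $\int$ is a nonzero multiple of evaluation at $1$.
Consequently, for every $\C[\Delta]$-module $M$, composition with $\int$ is
a bijection
\begin{equation}\label{eq:duality}
\Hom_{\C[\Delta]}(M,\omega)\to\Hom_T(M,T).
\end{equation}
A similar integral on the ideal of interior faces appears in \cite{BoH}.

\begin{lemma}\label{lem:monomial}
If $M_\Lambda$ is free over $T$, then $\Sol(\Lambda)$ is spanned by the
functionals $f\mapsto(\int\mu f)(0)$, where $\mu$ runs over the monomials
divisible by $t^{\sigma_0}$ with $\mu J_\Lambda\C[\Delta]\subseteq\omega$.
\end{lemma}

\begin{proof}
Multiplication by $t^{\sigma_0}$ identifies $M_\Lambda$ with the ideal
$M=t^{\sigma_0}J_\Lambda\C[\Delta]$. By Lemma \ref{lem:faces}, $t^G\in M$
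for each interior face $G\supseteq\sigma_0$. By freeness, every functional
on $M/\Theta_LM$ lifts to a $T$-linear map $M\to T$. In view of
\eqref{eq:duality}, it suffices to show that a nonzero homomorphism
$\psi:M\to\omega$ of multidegree $\alpha\in\Z^n$ has $\alpha\in\N^n$ and is
a constant multiple of multiplication by $t^\alpha$.

Let $\sigma\in\Delta$ be maximal and $f\in M$. Then $t^\sigma\psi(f)$ equals
$f\psi(t^\sigma)$ if $\sigma\supseteq\sigma_0$, and $0$ otherwise. No
nonzero element of $\C[\Delta]$ is killed by all $t^\sigma$. So any
homomorphism $M\to\C[\Delta]$ is determined by its values on the $t^\sigma$
with $\sigma\supseteq\sigma_0$.

If $\psi(t^\sigma)\neq0$, then it is a multiple of a monomial of $\omega$
that is killed by all $t_i$ with $i\notin\sigma$. The support of this
monomial is an interior face contained in $\sigma$ and in no other maximal
simplex, so it equals $\sigma$. Hence $\alpha\in\N^n$ and
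$\sigma\supseteq G_0:=\sigma_0\cup\supp(\alpha)$.

Write $\psi(t^\sigma)=\kappa_\sigma t^\alpha t^\sigma$ for
$\sigma\supseteq G_0$. For the other $\sigma\supseteq\sigma_0$, both
$\psi(t^\sigma)$ and $t^\alpha t^\sigma$ vanish. If
$\sigma,\sigma'\supseteq G_0$ share a wall $G$, then $t^G\in M$, and the
value $\psi(t^G)$ shows that $\kappa_\sigma=\kappa_{\sigma'}$. The maximal
simplices containing $G_0$ are connected through such walls. Hence
$\kappa_\sigma$ is constant.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $c$ be a chain extending $\Delta$. Suppose that $\beta$ is not
rank-jumping, and that $\beta\notin\Z A+\C F$ for every $F$ occurring in
$\partial c$. Then the $L$-series span the solution space.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:free} and \ref{lem:monomial}, it suffices to treat the
solution $g$ given by one monomial $\mu$. Since $\beta\in\Z A+\C\sigma_0$,
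no $F$ occurring in $\partial c$ contains $\sigma_0$. So $\mu$ vanishes on
$\C^F$, and $\int_c\mu f\in T$ for all $f\in R$ by Lemma \ref{lem:poles}.
The functional $f\mapsto(\int_c\mu f)(0)$ kills $\Theta_LR$. Hence there is
$q\in\C[L]$ with
\begin{equation}\label{eq:q}
(fq)(0)=\Bigl(\int_c\mu f\Bigr)(0)\qquad(f\in R).
\end{equation}
Let $g_I\neq0$. Then $\mu t^I$ is a nonzero element of $\omega$, so its
support is an interior face. Thus $\mu t^I$ vanishes on $\C^\sigma$ for all
$\sigma$ occurring in $c-[\Delta]$. It follows that
$\int_c\mu t^If=\int\mu t^If$ for all $f$, that is, $t^Iq=g_I$.
Now apply Lemma \ref{lem:test}.
\end{proof}

\begin{theorem}\label{thm:kernel}
The following conditions on $A$ and $w$ are equivalent.
\begin{enumerate}
\item[\rm(1)] The $L$-series span the solution space for every $\beta$ that
is not rank-jumping.
\item[\rm(2)] They span the solution space for $\beta=-(a_1+\cdots+a_n)$.
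\item[\rm(3)] There is a chain $c$ extending $\Delta$ with $\partial c=0$.
\end{enumerate}
If $\C[\N A]$ is Cohen--Macaulay, then {\rm(1)} concerns all $\beta\in\C^d$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:chain} shows that (3) implies (1).

Let $\beta=-\sum_ja_j$, and let $\Lambda$ be any coset. A linear form
supporting a proper face $\tau\supseteq\sigma_0$ takes the same negative
value on $\beta$ and $\gamma$. So $\tau\notin\nabla$, and $\Omega_\Lambda$
is the star of $\sigma_0$ in the boundary sphere of $\Delta$. Its ring is
zero or Cohen--Macaulay of dimension $d-1$, while $\C[\Delta_\Lambda]$ is
zero or Cohen--Macaulay of dimension $d$. By \eqref{eq:exact}, $M_\Lambda$
is free over $T$. Thus $\beta$ is not rank-jumping, and (1) implies (2).

Assume (2), and take the coset $\Lambda$ of $(-1,\ldots,-1)$. Then
$M_\Lambda=\omega$. Since $\omega$ is free and
$\Hom_T(\omega,T(-d))_0=\C\int$, the solutions of degree $d$ are the
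multiples of the solution $g$ with functional $\lambda(f)=(\int f)(0)$.
Hence $g$ is an $L$-series. As $A$ is not a pyramid, $t^K$ acts surjectively
on $\C[L]$. So Lemma \ref{lem:test} gives $q\in\C[L]$, homogeneous of degree
$d$, with $g_I=t^Iq$ on $N(g)$. Define numbers
$$
c_\sigma=|\det A_\sigma|\,t^\sigma q.
$$
Then $(\partial c)_F=t^F\bigl(\sum_jh_F(a_j)t_j\bigr)q=0$, because the
linear form in parentheses lies in $\Theta_L$.

Let a basis $\sigma$ contain an interior face. By Lemma \ref{lem:faces},
this face contains some $I\in\NS(\Lambda)$, and $I$ is again interior. We
have $g_I\neq0$, since $I$ lies in a maximal simplex of $\Delta$. Therefore
$c_\sigma=|\det A_\sigma|\lambda(t^\sigma)$, which is $1$ for
$\sigma\in\Delta$ and $0$ otherwise. Thus $c$ extends $\Delta$.
\end{proof}

Condition (3) is a finite linear system that depends only on $\Delta$ and
the oriented matroid of $A$. Through \eqref{eq:q}, one solution $c$ supplies
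the polynomials $q$ for all parameters in (1).

\begin{corollary}\label{cor:simplicial}
Suppose that $\beta$ is not rank-jumping, and that $\beta\notin\Z A+\C\tau$
for each facet $\tau$ of $C$ containing more than $d-1$ columns. Then the
$L$-series span the solution space for every $w$.

In particular, the conditions of Theorem \ref{thm:kernel} hold for every $w$
if each facet contains exactly $d-1$ columns, for example if any $d$ columns
of $A$ are linearly independent.
\end{corollary}

\begin{proof}
Let $\Delta'$ be the triangulation defined by $-w$. For an interior face
$G\in\Delta$, there is a nonzero $u\in L$ with $u_j>0$ for all $j\notin G$.
By \eqref{eq:Farkas}, $w\cdot u>0$, and hence $G\notin\Delta'$. So
$c=[\Delta]-[\Delta']$ extends $\Delta$. The boundaries of $[\Delta]$ and
$[\Delta']$ cancel on each facet with exactly $d-1$ columns. Apply
Proposition \ref{prop:chain}.
\end{proof}

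\begin{example}[Continuation of Example \ref{ex:2}]
The triangle $F=\{11,13,23\}$ occurs in $\partial[\Delta]$. The only bases
containing it are $F\cup\{12\}\supset I$ and $F\cup\{22\}\supset I'$. So
$(\partial c)_F\neq0$ for every $c$ extending $\Delta$. Indeed, the solution
of degree $4$ is not an $L$-series, since $t_{12}+t_{22}\in\Theta_L$ and
$g_I+g_{I'}\neq0$. Thus, for this normal matrix and this parameter, the
$L$-series fail to span for every $w$. The additional direction in Theorem
\ref{thm:depth} (2) cannot be omitted.
\end{example}

\section{Lower bounds}

In this section, we construct two families of systems for which the
$E$-series do not span the solution space. We specify them by their Gale
duals.

Let $z_1,\ldots,z_{n-1}$ be integral affine functions on $\Z^m$ whose linear
parts generate the dual lattice, and put $z_n=\frac12-\sum_{j<n}z_j$. The
linear part of $z=(z_1,\ldots,z_n)$ identifies $\Z^m$ with a saturated
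lattice $L\subseteq\Z^n$ of vectors with coordinate sum zero. So $L$ is the
kernel of a homogeneous matrix $A$ of rank $n-m$. The image $\Lambda$ of $z$
is a coset of $L$ with $\sigma_0=\{n\}$, and it determines $\beta$. The
restriction of $t_j$ to $L$ is the linear part of $z_j$.

Let $p\geq4$ and $V=\{0,1\}^p$. A \emph{corner form} at $\varepsilon\in V$
is a linear form $\ell(u)=\sum_ik_i(1-2\varepsilon_i)u_i$ on $\R^p$, where
the $k_i$ are positive integers with $\max k_i<(1+1/p)\min k_i$. We use
three properties.
\begin{enumerate}
\item[(a)]
We have $\ell(u-\varepsilon)\geq1$ for $u\in V\setminus\{\varepsilon\}$.
We have $\ell(u-\varepsilon)\leq0$ if $\varepsilon$ is the point of $V$
nearest to $u\in\Z^p$.
\item[(b)]
For each $u\neq0$, there are at least four $\varepsilon\in V$ at which all
corner forms are negative on $u$. Indeed,
$\sum_i(1-2\varepsilon_i)u_i\leq-\max|u_i|$ for at least $2^{p-2}$ choices
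of $\varepsilon$, and $\ell(u)/\min k_i$ differs from this sum by less than
$\max|u_i|$.
\item[(c)]
The corner forms at $\varepsilon$ in a given residue class modulo a positive
integer are Zariski dense among all linear forms.
\end{enumerate}
By (c), we can choose corner forms one after another so that a given nonzero
polynomial in their coefficients does not vanish, while prescribing the
residue class of each form in terms of the earlier choices.

\begin{theorem}\label{thm:lower}
Let $p\geq4$ and $d=2^p-p+5$. There are a homogeneous matrix $A$ of rank $d$
with distinct columns, a parameter $\beta$, and a generic weight $w$ with
the following property. If $r\leq d-p-6$, in particular if
$r\leq d-\log_2d-7$, then for generic $E\supseteq L_\C$ with
$\dim E/L_\C=r$, the $E$-series do not span the solution space.
\end{theorem}

\begin{proof}
\emph{The system.}
Use coordinates $(s_1,s_2,u)$ on $\Z^{2+p}$, and put $a=s_1+s_2$ and
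$b=s_1-s_2$. Choose corner forms $\ell_\varepsilon$ $(\varepsilon\in V)$
such that any $p+1$ of the forms $a+\ell_\varepsilon$ are linearly
independent. The first $p+1$ of them generate a subgroup of some finite
index $D$ in $\Z a+\sum_i\Z u_i$. We choose the next $p+1$ congruent to
$a,a+u_1,\ldots,a+u_p$ modulo $D$, so that together they generate the whole
group. Put
\begin{gather*}
z_1=z_2=-b,\qquad z_3=z_4=b,\qquad z_5=2-2s_1-s_2,\qquad z_6=2-s_1-2s_2,\\
z_\varepsilon=a-1+\ell_\varepsilon(u-\varepsilon)\qquad(\varepsilon\in V).
\end{gather*}
The linear parts generate the dual lattice. After adding $z_n$, we have
$n=2^p+7$ and rank $d$.

The negative support of a point contains $\{1,2\}$ if $b>0$, and $\{3,4\}$
if $b<0$. If $b=0$, it contains $\{5,6\}$ when $s_1\geq1$, and some
$\{\varepsilon\}$ when $s_1\leq0$, by (a). Each of these sets is the exact
negative support of a point of $\{0,1\}^{2+p}$. Hence
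$$
J_\Lambda=\langle t_1t_2,\ t_3t_4,\ t_5t_6,\ t_\varepsilon\
(\varepsilon\in V)\rangle.
$$

Let $f,f'\in L$ correspond to $(2,-1,0)$ and $(-1,2,0)$, and choose $w$
negative on both. Apart from the index $n$, the vectors $f$, $f'$, and
$f+f'$ are negative exactly on $\{1,2,5\}$, $\{3,4,6\}$, and $\{5,6\}$. On
$L$ we have $t_5=-(3a+b)/2$ and $t_6=-(3a-b)/2$. So a nonzero vector of $L$
is negative on one of these three sets if $a>0$, or if $a=0$ and $u=0$. In
all other cases it is negative at four or more $\varepsilon$, by (b). In
particular, the columns of $A$ are distinct. By \eqref{eq:Farkas}, a set of
at most three indices lies outside $\Delta_\Lambda$ exactly when it contains
one of the three sets.

\emph{The solutions of degree $3$.}
By Proposition \ref{prop:dual}, such a solution is given by $g_{56}=0$,
linear forms $g_{12},g_{34}\in\C[L]$, and quadratic forms
$g_\varepsilon\in\C[L]$, subject to
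\begin{equation}\label{eq:gadget}
\begin{gathered}
t_5g_{12}=t_6g_{34}=0,\qquad t_5t_6g_\varepsilon=0,\qquad
t_\varepsilon g_{\varepsilon'}=t_{\varepsilon'}g_\varepsilon,\\
t_\varepsilon g_{12}=b^2g_\varepsilon=t_\varepsilon g_{34}.
\end{gathered}
\end{equation}
One solution is $g_{12}=f'\cdot y$, $g_{34}=f\cdot y$,
$g_\varepsilon=(f\cdot y)^2/18$. It has $g_{12}\neq g_{34}$. So it suffices
to show that every $E$-series of degree $3$ has $g_{12}=g_{34}$.

\emph{The $E$-series.}
We have $p+1+r\leq2^p-p$. For generic $E$, any $p+1+r$ of the
$t_\varepsilon$ are linearly independent on $E$. They then span the space of
those linear forms on $E$ whose restriction to $L$ is a combination of
$a,u_1,\ldots,u_p$. This space contains the restrictions of the elements of
$\Theta_L$.

Let $g$ be an $E$-series of degree $3$. If $b^2g_\varepsilon=0$ for $p+1$
values of $\varepsilon$, then by \eqref{eq:gadget} each of $g_{12},g_{34}$
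is killed by $a,u_1,\ldots,u_p$ and by one of $t_5,t_6$. Hence both vanish.

Otherwise $g_{12}$ and $g_{34}$ are nonzero, and so is $g_\varepsilon$ for
all $\varepsilon$ in a set $V'$ of at least $2^p-p$ elements. Here
$K=\emptyset$, and Lemma \ref{lem:test} gives a cubic form $q\in\C[E]$ with
$$
t_1t_2q=g_{12},\qquad t_3t_4q=g_{34},\qquad
t_\varepsilon q=g_\varepsilon\quad(\varepsilon\in V').
$$
Let $\theta\in\Theta_L$. On $E$ it is a combination of the $t_\varepsilon$
$(\varepsilon\in V')$, so $\theta q$ is a quadratic form in $\C[L]$. Now
$t_\varepsilon\theta q=\theta g_\varepsilon=0$ for $\varepsilon\in V'$, and
$t_1t_2\theta q=\theta g_{12}=0$. Thus $\theta q$ is killed by
$a,u_1,\ldots,u_p$ and $b^2$, and hence $\theta q=0$. Therefore
$q\in\C[L]$, and $g_{12}=b^2q=g_{34}$.
\end{proof}

Our last result shows that Theorem \ref{thm:depth} (2) and Corollary
\ref{cor:simplicial} fail at rank-jumping parameters, and that a special
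choice of boundedly many directions does not repair them.

\begin{theorem}\label{thm:general}
For every sufficiently large $p$, there are a homogeneous matrix $A$ of rank
$d=2^{p+1}+1-p$, any $d$ columns of which are linearly independent, and a
parameter $\beta$ with the following property. For every generic $w$ and
every $E\supseteq L_\C$ with $\dim E/L_\C\leq p/4$, the $E$-series do not
span the solution space.
\end{theorem}

\begin{proof}
Take two corner forms $\ell_\varepsilon,\ell'_\varepsilon$ at each
$\varepsilon\in V$, and use the functions
$\ell_\varepsilon(u-\varepsilon)-1$ and $\ell'_\varepsilon(u-\varepsilon)-1$
on $\Z^p$. Call the corresponding variables $t_\varepsilon,t'_\varepsilon$.
Let $S$ be the space of quadratic forms on $L_\C$, and let
$s=\dim S=\binom{p+1}2$. By (c), we may assume that any $p$ of the $n$
linear parts are independent, and that any $s$ of the products
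$\ell_\varepsilon\ell'_\varepsilon$ form a basis of $S$. As in the preceding
proof, congruence conditions make the linear parts generate the dual
lattice. By Gale duality, any $d$ columns of $A$ are independent.

By (a), $J_\Lambda=\langle t_\varepsilon t'_\varepsilon\mid\varepsilon\in
V\rangle$. By (b) and \eqref{eq:Farkas}, all sets of at most four indices
lie in $\Delta_\Lambda$, whatever $w$ is. So a solution of degree $4$ is a
family of quadratic forms $g_\varepsilon\in\C[L]$ for which the matrix
$(t_\delta t'_\delta g_\varepsilon)_{\delta,\varepsilon\in V}$ is symmetric.
Its entries depend linearly on $\ell_\delta\ell'_\delta\in S$, and by
symmetry also on $\ell_\varepsilon\ell'_\varepsilon$. Hence these solutions
correspond to the symmetric bilinear forms $Q$ on $S$, by
$$
hg_\varepsilon=Q(\ell_\varepsilon\ell'_\varepsilon,h)\qquad(h\in S).
$$
They form a space of dimension $\binom{s+1}2>p^4/8$. If $Q\neq0$, then fewer
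than $s$ of the $g_\varepsilon$ vanish.

Let $s'\geq s$ be the dimension of the space of quadratic forms on $E$.
Since $\dim E\leq5p/4$, we have $2^p\geq ss'$ for large $p$. For
$i=1,\ldots,s$ in turn, let $W_i$ be the span of the forms
$t_\varepsilon t'_\varepsilon|_E$ with
$\varepsilon\notin V_1\cup\cdots\cup V_{i-1}$, and let $V_i$ index a basis
of $W_i$ chosen among them. Then $W_1\supseteq\cdots\supseteq W_s$. At least
$s$ indices remain at the last step, so restriction maps $W_s$ onto $S$.

Let $Q\neq0$ be an $E$-series. Then $K=\emptyset$, and there is a quartic
form $q\in\C[E]$ with $t_\varepsilon t'_\varepsilon q=g_\varepsilon$
whenever $g_\varepsilon\neq0$. This holds on the whole of at least one of
the disjoint sets $V_1,\ldots,V_s$. Therefore
$$
fhq=Q(f|_L,h|_L)
$$
for all $f\in W_s$ and all quadratic forms $h$ on $E$. The pairs $(q,Q)$
satisfying these identities form a vector space, on which $q$ determines
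$Q$. So the $E$-series of degree $4$ span a space of dimension at most
$$
\binom{\dim E+3}{4}\leq\frac{(5p/4+3)^4}{24}.
$$
Since $(5/4)^4<3$, this is less than $p^4/8$ for large $p$.
\end{proof}

\end{document}
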